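# Relaxation of localized waves of arbitrary amplitude in the sine-Gordon model with two point impurities

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the long-time dynamics of the sine-Gordon equation with two point impurities. The coupled waves localized on the impurities (quadrons) have been described by two undamped oscillators, derived for small amplitudes and compared with simulations. We prove that in the full equation every finite-energy solution converges, in the energy norm on each bounded interval, to a static solution. There are finitely many static solutions modulo $2\pi$. The result holds for all amplitudes, all nonzero impurity strengths and all distances between the impurities, and needs no Fermi golden rule hypothesis. In particular, there are no exact periodic or quasi-periodic localized waves. The proof continues the Lax pair to complex time.

**PACS numbers:** 02.30.Ik, 02.30.Jr, 05.45.Yv

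**Keywords:** sine-Gordon equation, point impurity, quadrons, radiation damping, global attraction, Lax pair.

## 1. Introduction

The sine-Gordon equation (SGE) with impurities models layered ferromagnets and inhomogeneous Josephson junctions. An attracting impurity carries a localized mode, which a passing kink can excite [2]. Gumerov, Kudryavtsev and Ekomasov [1] studied the pair of such waves on two identical point impurities. For small amplitudes they reduced it to two elastically coupled harmonic oscillators, and they found qualitative agreement with simulations at larger amplitudes. Later work applied collective variables and numerics to two and three impurities [3, 4]. These methods do not decide whether the oscillations persist in the full equation.

The closest rigorous results are of three kinds.

- For one point impurity, Moroni and Plaza [5] proved well-posedness, classified the static solutions and determined their orbital stability.
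- For Klein-Gordon equations with a regular potential, internal modes are known to decay when the data are small and a Fermi golden rule holds [6–8].
- For a *linear* Klein-Gordon field coupled to several polynomial point oscillators, A. I. and A. A. Komech [9] proved attraction of all finite-energy solutions to solitary waves, provided the oscillators are close together. They also constructed permanent multifrequency waves for two distant oscillators.

The last example shows the difficulty with two impurities: the radiation of one source may cancel that of the other. We prove that in the sine-Gordon model such cancellation never sustains an oscillation, at any distance or amplitude.

Section 2 states the result. Section 3 shows that the long-time limits of a solution are meromorphic in time on the outer sides of the impurities. Section 4 contains the main argument: two such sets of data can be joined across the interval between the impurities only by a static solution. Section 5 deduces convergence.

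Several ideas are borrowed. The use of limit trajectories follows [9], and the use of the time part of the Lax pair on a boundary goes back to Fokas and Its [10]. Section 3 is in the spirit of the theorems of Remling and Kotani on reflectionless limits [11]. It uses an idempotent limit, as in Ellis's lemma, and a Fredholm argument of Segal–Wilson type [12].

## 2. Main equations and analytical results

We start from the Lagrangian

$$
\mathcal L=\int\Big\{\tfrac12u_t^2-\tfrac12u_x^2-[1-\varepsilon_1\delta(x)-\varepsilon_2\delta(x-d)](1-\cos u)\Big\}dx, \tag{1}
$$

whose equation of motion is

$$
u_{tt}-u_{xx}+\sin u=[\varepsilon_1\delta(x)+\varepsilon_2\delta(x-d)]\sin u. \tag{2}
$$

Thus $u$ is continuous, solves the SGE away from $x_1=0$ and $x_2=d$, and satisfies

$$
u_x(x_j+0,t)-u_x(x_j-0,t)=-\varepsilon_j\sin u(x_j,t). \tag{3}
$$

The model of [1] is $\varepsilon_1=\varepsilon_2=\varepsilon>0$. Its linearization at $u=0$ is the standard double delta well, with modes $e^{-\kappa|x|}\pm e^{-\kappa|x-d|}$ and frequencies

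$$
\Omega^2=1-\kappa^2,\qquad 2\kappa=\varepsilon(1\pm e^{-\kappa d}). \tag{4}
$$

The two oscillators of [1] approximate these modes.

A solution has *finite energy* if $u_t,\ u_x,\ \sin(u/2)\in L^2(\mathbb R)$. Such data give a unique global solution with conserved energy. The proof in [5] is unaffected by a second impurity. The impurity terms in the energy are bounded, so these three norms are bounded in time. Hence $u$ is uniformly continuous. It is also bounded, because $u(-\infty,t)$ is constant and $\int|u_x\sin(u/2)|dx$ is bounded.

**Theorem.** *Let $d>0$ and $\varepsilon_1\varepsilon_2\ne0$. Modulo $2\pi$, equation (2) has finitely many static solutions of finite energy. For every finite-energy solution $u$ there is such a static solution $S$ with*

$$
\|u(\cdot,t)-S\|_{H^1(-R,R)}+\|u_t(\cdot,t)\|_{L^2(-R,R)}\to0\qquad(t\to+\infty) \tag{5}
$$

*for every $R$. The same holds as $t\to-\infty$, with a possibly different $S$.*

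**Corollary.**

1. *A finite-energy solution that is periodic, quasi-periodic or almost periodic in time is static.*
2. *If $\varepsilon_1=\varepsilon_2=\varepsilon>0$ and $\varepsilon(1+e^{-d})<2$, then $S=0$ for all sufficiently small data in $H^1\times L^2$.*

Both impurities are needed. The wobbling kink of the SGE [13] is time-periodic and has $u(0,t)=\pi$, so it solves (2) when $\varepsilon_2=0$.

### 2.1. Limit solutions

Put $p=u_t+u_x$, $q=u_t-u_x$ and $w=e^{iu}$. Integration along a characteristic gives

$$
p(x,t)=p(x+h,t-h)-\int_0^h\sin u(x+s,t-s)\,ds+\sum_{x<x_j<x+h}\varepsilon_j\sin u(x_j,t+x-x_j), \tag{6}
$$

and there is a mirror formula for $q$. So $p$ and $q$ have one-sided traces on vertical lines, uniformly bounded in $L^2$ on unit time intervals.

Every sequence $t_n\to+\infty$ has a subsequence along which $u(x,t_n+t)\to v(x,t)$ locally uniformly, with the traces converging weakly in $L^2_{\rm loc}$. The function $v$ is a bounded finite-energy solution of (2) for all real $t$. We call it a *limit solution*.

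Read as an evolution in $x$, the SGE is again a wave equation with Lipschitz nonlinearity. Together with (3), this shows that the values of $v$ and $v_x$ on one vertical line determine $v$ everywhere.

### 2.2. The Lax pair

Let $\sigma_j$ be the Pauli matrices and $\Sigma(u)=\begin{pmatrix}0&w\\w^{-1}&0\end{pmatrix}$. The SGE is the compatibility condition of $y_t=Vy$ and $y_x=Xy$, where

$$
V=\tfrac i4\big(p\sigma_3+\lambda\sigma_1+\lambda^{-1}\Sigma(u)\big),\qquad X=\tfrac i4\big(p\sigma_3+\lambda\sigma_1-\lambda^{-1}\Sigma(u)\big). \tag{7}
$$

Transfer matrices have determinant 1. They are independent of the path in each of the three regions bounded by the impurities; for finite-energy solutions this follows by smooth approximation. We use three symmetries.

- Replacing $\lambda$ by $-\lambda$ conjugates $V$ and $X$ by $\sigma_3$.
- For real $x,t$, transfer matrices are unitary when $\lambda$ is real. They commute with the operation $y^\sharp(\lambda)=\big(-\overline{y_2(\bar\lambda)},\ \overline{y_1(\bar\lambda)}\big)^T$.
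- The substitution $y=D\tilde y$ with $D=e^{iu\sigma_3/2}$ turns $V$ into

$$
\tilde V=\tfrac i4\big(-q\sigma_3+\lambda^{-1}\sigma_1+\lambda\Sigma(-u)\big). \tag{8}
$$

We write

$$
\lambda=\xi+i\eta,\qquad k=\tfrac12(\lambda-\lambda^{-1}),\qquad \nu=\tfrac12(\lambda+\lambda^{-1}),\qquad e_\pm=(1,\pm1)^T/\sqrt2 .
$$

For $\eta>0$ the Hermitian parts of $V$ and $X$ have norm at most $\frac12\operatorname{Im}k$. The letters $C$ and $\delta$ denote positive constants.

## 3. Limiting waves outside the impurities

**Proposition 1.** *Let $v$ be a limit solution. Let $U(t,\lambda)$ be its transfer matrix from time $0$ to time $t$ along one of the lines $x=-0$, $x=d+0$. Then $e^{iv/2}$ on this line, and $U(t,\lambda)$ for $1/4<|\lambda|<4$, extend to meromorphic functions of finite order in $t\in\mathbb C$. In particular $p$ and $w$ extend meromorphically.*

The reflection $x\to d-x$ replaces $V(\lambda)$ by $\sigma_1\tilde V(1/\lambda)\sigma_1$, so it suffices to treat $x=d+0$. Let $U_{s,t}$ be the transfer matrix of $u$ along this line from time $s$ to time $t$.

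### 3.1. The Jost solution

Let $\eta>0$ and fix $t$. Solve $y_x=(X-ik/2)y$ on $[d,Y]$ with $y(Y)=e_+$. Then $|y|\le1$. Write $y=\alpha e_++\beta e_-$ and $f=|p|+|w-1|$. For $\lambda=i\eta$ with $\eta\ge1$,

$$
\alpha_x=O(f)\beta+O\big((1-\cos u)/\eta\big),\qquad \beta_x=-ik\beta+O(f). \tag{9}
$$

The energy bound gives $\|\beta\|_{L^2}\le C/\eta$, and then $|\alpha-1|\le C/\eta$, uniformly in $t$ and $Y$.

By Montel's theorem, $y(d)$ converges at $t=0$ along some sequence $Y\to\infty$. By (6), the transfer matrix along $x=Y$ tends to its vacuum value $e^{i\nu t\sigma_1/2}$. Hence $y(d)$ converges for every $t$. The limit $\psi$ is holomorphic for $\eta>0$, and for some fixed $\eta_0$ it satisfies

$$
\psi(t,\lambda)=e^{-i\nu t/2}U_{0,t}\psi(0,\lambda),\qquad|\psi|\le1,\qquad|e_+^T\psi(t,i\eta_0)|\ge\tfrac12. \tag{10}
$$

Put $Q_t=-\log|\psi(t,\cdot)|\ge0$. Then $|\partial_tQ_t|\le\operatorname{Im}k$. We also have, uniformly in $t$,

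$$
\int_{-4}^4Q_t(\xi+i\eta)^3d\xi\le C\eta^{-2},\qquad0<\eta\le4. \tag{11}
$$

To prove (11), use the canonical factorization of the bounded function $e_+^T\psi$. It majorizes $Q_t$ by a superposition of the Green functions

$$
\tfrac12\log\big(1+4\eta\operatorname{Im}\mu/|\lambda-\mu|^2\big)
$$

and their boundary limits, which are the Poisson kernels and $\eta$. If each is normalized to equal 1 at $i\eta_0$, the total weight is at most $\log2$.

At $i\eta_0$ the Green function is at least $\delta\operatorname{Im}\mu/(1+|\mu|^2)$. Its norm in $L^3(|\xi|\le4)$ is at most $C\eta^{-2/3}\operatorname{Im}\mu/(1+|\mu|^2)$, as one sees by treating separately $|\mu|\ge8$, $\operatorname{Im}\mu\le\eta/2$ and the remaining $\mu$. Minkowski's inequality now gives (11).

### 3.2. A bound uniform in time

Define

$$
\Phi_{s,t}=e^{\pm i\nu(t-s)/2}U_{s,t},
$$

with the plus sign for $|\lambda|>1$ and the minus sign for $|\lambda|<1$. Let

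$$
\mathcal O_\infty=\{\eta>0,\ |\lambda|>3\},\qquad\mathcal O_0=\{\eta>0,\ |\lambda|<1/3\}.
$$

In each domain let $\omega(\lambda)$ be the harmonic measure of the bounding semicircle. We claim that

$$
\log\|\Phi_{s,t}(\lambda)\|\le C\omega(\lambda)\qquad\text{for all }0\le s\le t. \tag{12}
$$

The solution $e^{i\nu t/2}\psi$ has length $e^{-t\operatorname{Im}\nu/2-Q_t}$. In an $SU(2)$ frame whose first vector points along it, the system $y_t=Vy$ is triangular. Its off-diagonal entry is at most $\operatorname{Im}k$ in modulus, by the bound on the Hermitian part. Solving the triangular system gives

$$
\|\Phi_{s,t}\|\le e^{Q_s}+e^{Q_t}+\operatorname{Im}k\int_s^t e^{2Q_r-|\operatorname{Im}\nu|\min(r-s,\,t-r)}dr. \tag{13}
$$

On the half-annuli $2\le|\lambda|\le4$ and $1/4\le|\lambda|\le1/2$ we have $\operatorname{Im}k\le C\eta$ and $|\operatorname{Im}\nu|\ge\delta\eta$. Sample (13) at those times $r_j^+=s+j/\eta$ and $r_j^-=t-j/\eta$, $j\ge0$, that lie in $[s,t]$. For $h=\log^+\|\Phi_{s,t}\|$ this gives

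$$
h\le C+\sum_{j,\pm}\big(2Q_{r_j^\pm}-\delta j/2\big)_+\le C\sum_{j,\pm}\frac{1+Q_{r_j^\pm}^3}{(1+j)^2}.
$$

By (11), $\int h\,d\xi\le C\eta^{-2}$ on horizontal sections of the half-annuli. By Hölder's inequality, $h^{1/3}$ has bounded area integral over them.

Since $h=0$ on the real axis, its extension by zero to $\eta<0$ is subharmonic. For a nonnegative subharmonic function, $h^{1/3}$ at the centre of a disc is at most an absolute constant times its mean over the disc. This is the Hardy–Littlewood inequality; its proof in [14, §9] uses only the sub-mean-value property. Therefore $h\le C$ on the semicircles $|\lambda|=3$ and $|\lambda|=1/3$, uniformly in $s,t$.

For fixed $s,t$ the function $\Phi_{s,t}$ is bounded in both domains, because $\operatorname{Im}k-|\operatorname{Im}\nu|$ is bounded there. The maximum principle gives (12).

### 3.3. The limiting projector

Let $t_n$ be a sequence defining $v$. By (12) we may pass to a subsequence such that, locally uniformly in both domains,

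$$
\Phi_{0,t_m}\to P,\qquad \lim_m\Phi_{t_n,t_m}=P\,\Phi_{0,t_n}^{-1}\to\Pi .
$$

Multiplying the second relation on the right by $\Phi_{0,t_n}$ gives $\Pi P=P$.

The function $P$ does not vanish identically in either domain. In $\mathcal O_\infty$, (10) and $\|U_{0,t}\|=\|U_{0,t}^{-1}\|$ give $\|\Phi_{0,t}\|\ge|\psi(0,\lambda)|$. In $\mathcal O_0$ we have $\Phi_{0,t}\psi(0)=\psi(t)$, and by (10) no limit of $\psi(t,\cdot)$ vanishes identically.

Also $\det\Pi=0$, since $\det\Phi_{t_n,t_m}\to0$ as $m\to\infty$. So $\Pi$ has eigenvalues 1 and 0, and is a projector of rank one.

For such a projector $\|\Pi-\Pi^*\|^2=\|\Pi\|^2-1$. By (12), this tends to zero at the real axis. The reflection principle continues $\Pi$ by $\Pi(\bar\lambda)=\Pi(\lambda)^*$ to a bounded holomorphic function on $|\lambda|>3$ and on $0<|\lambda|<1/3$.

Write $\Phi^v$ for the matrix $\Phi$ of the solution $v$. Weak convergence of the traces gives

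$$
\lim_n\lim_m\Phi_{t_n+s,\,t_m+t}=\Phi^v_{0,t}\,\Pi\,(\Phi^v_{0,s})^{-1}. \tag{14}
$$

All these matrices obey (12). Taking $s=t$, we see that

$$
N(t,\lambda)=\pm U(t,\lambda)(2\Pi-I)U(t,\lambda)^{-1}
$$

is bounded uniformly in $t$. Hence it is holomorphic at $\lambda=\infty$ and at $\lambda=0$. It satisfies $N_t=[V,N]$, $N^2=I$ and $\operatorname{tr}N=0$.

Expand $N=N_0+N_1/\lambda+\dots$ at infinity. The terms of order $\lambda$ give $N_0=\sigma_1$, after a choice of the sign. The next order, together with $N^2=I$, shows that $N_1-p\sigma_3$ both commutes and anticommutes with $\sigma_1$, so it vanishes. The same calculation applies to (8) at $\lambda=0$, with an independent choice of sign. Thus

$$
V-\tfrac{i\lambda}4N=O(\lambda^{-1})\quad(\lambda\to\infty),\qquad\tilde V-\tfrac i{4\lambda}D^{-1}ND=O(\lambda)\quad(\lambda\to0). \tag{15}
$$

### 3.4. Continuation to complex time

Put

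$$
g=\exp\big(\tfrac{i\lambda t}4N(0,\lambda)\big)\ \text{ for }|\lambda|>3,\qquad g=\exp\big(\tfrac{it}{4\lambda}N(0,\lambda)\big)\ \text{ for }|\lambda|<1/3 .
$$

Near infinity, $Ug^{-1}$ solves the linear equation with coefficient $V-\frac{i\lambda}4N$. By (15) it is holomorphic there, with value $I$ at $\infty$. In the same way it is holomorphic at $0$, with value $D(t)D(0)^{-1}$.

Let $\Gamma$ be the boundary of the annulus $1/4<|\lambda|<4$. Split the matrix-valued space $L^2(\Gamma)$ as $H_+\oplus H_-$. Here $H_+$ is the Hardy space of the annulus, and $H_-$ consists of functions holomorphic outside it and vanishing at $\infty$. Let $C_\pm$ be the corresponding Cauchy projections.

For real $t$ we have $U\in H_+$ and $C_+(Ug^{-1})=I$. Hence

$$
(1-K(t))U=C_+g,\qquad K(t)f=C_+\big(C_-(fg^{-1})\,g\big). \tag{16}
$$

The operator $K(t)$ on $H_+$ is entire in $t$, and $K(0)=0$.

In the Cauchy integral for $C_-(fg^{-1})$, move the contour to the circles $|\lambda|=7/2$ and $|\lambda|=2/7$. Then $K(t)$ is the restriction to these circles followed by an operator of norm at most $Ce^{C|t|}$. The restriction is diagonal in the basis of powers of $\lambda$, with geometrically decaying entries. So the singular values of $K(t)$ satisfy $s_j\le Ce^{C|t|-\delta j}$.

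For a trace-class operator, both $\Delta=\det(1-K)$ and $\Delta\cdot(1-K)^{-1}$ are bounded by $\prod(1+s_j)$ [15, Ch. V, §5]. Here this product is at most $e^{C(1+|t|^2)}$, and $\Delta(0)=1$. By (16), $U$ is therefore a quotient of entire functions of order at most 2.

The same holds for $D(t)D(0)^{-1}$, which is the mean of $Ug^{-1}$ over $|\lambda|=1/4$. Finally, $V=U_tU^{-1}$ is meromorphic. This proves Proposition 1. ∎

## 4. Limiting waves between the impurities

**Proposition 2.** *Every limit solution $v$ is static.*

Consider the systems on the two inner lines,

$$
V_1(t)=V(+0,t),\qquad V_2(t)=V(d-0,\,t-d),
$$

with coefficients $p_j,w_j$. By (3), $p_j$ differs from the outer value of $p$ by $\mp\varepsilon_j(w_j-w_j^{-1})/2i$. By Proposition 1, both systems are meromorphic in $t$.

### 4.1. Solutions at a singular point

Consider a system of the form (7) with meromorphic coefficients:

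$$
y'=\begin{pmatrix}a&b\\c&-a\end{pmatrix}y,\qquad a=\tfrac i4p,\quad b=\tfrac i4\Big(\lambda+\frac w\lambda\Big),\quad c=\tfrac i4\Big(\lambda+\frac1{w\lambda}\Big).
$$

Fix $t_0\in\mathbb C$, put $\tau=t-t_0$, and let $w\sim\mathrm{const}\cdot\tau^m$. We call $t_0$ *admissible of order $M$* in either of two cases:

- $M\ge2$, $p$ has a pole of order exactly $M$, and $|m|\le M$;
- $M=1$, $p$ has at most a simple pole, and $m=0$.

Write $\langle\lambda\rangle=|\lambda|+|\lambda|^{-1}$.

**Lemma 1.** *On all but finitely many rays from an admissible point there is a solution $\chi=e^{\Lambda(\tau)}z(\tau,\lambda)$, with $\Lambda'=\pm a$, which has the following properties for small $|\tau|$.*

1. *It is holomorphic and nowhere zero for $\lambda\ne0$, and $\chi(\tau,-\lambda)=\pm\sigma_3\chi(\tau,\lambda)$.*
2. *As $\tau\to0$, $e^\Lambda$ is bounded, and it decays faster than any power if $M\ge2$. Locally uniformly in $\lambda$, $z$ is bounded and the transfer matrix from a fixed point of the ray to $\tau$ is $O(|e^{-\Lambda}|)$.*
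3. *$\log|\chi(\tau,\lambda)|\le(|\tau|/4+o(1))\langle\lambda\rangle$ as $\langle\lambda\rangle\to\infty$.*

*Proof.* Exchanging the two components replaces $(p,w)$ by $(-p,1/w)$. So we may take $\Lambda'=a$ and assume the following. If $M\ge2$, then $d\operatorname{Re}\Lambda/d|\tau|\ge\delta|\tau|^{-M}$ on the ray. If $M=1$, the residue of $a$ has nonnegative real part.

We solve

$$
z_1(\tau)=1+\int_0^\tau bz_2\,ds,\qquad z_2(\tau)=\int_0^\tau e^{2\Lambda(s)-2\Lambda(\tau)}cz_1\,ds. \tag{17}
$$

Let $\hat z(\tau)$ be the supremum of $|z_1|$ between $0$ and $\tau$. Then

$$
|z_2|\le C|\tau|^M\big(|\lambda|+|\tau|^{-m}/|\lambda|\big)\hat z,\qquad|bz_2|\le C\big(1+\langle\lambda\rangle^2|\tau|^M\big)\hat z .
$$

So the iteration converges, and $\hat z\le\exp C(|\tau|+\langle\lambda\rangle^2|\tau|^{M+1})$. In $\lambda$, the component $z_1$ is even and $z_2$ is odd. This gives property 1 and the bound on $z$.

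Near $\tau=0$ a second solution is

$$
\chi\int^\tau be^{-2\Lambda}z_1^{-2}ds+(0,\ e^{-\Lambda}/z_1)^T .
$$

It is $O(|e^{-\Lambda}|)$, since $|b|\le C|s|^{-M}$ when $M\ge2$ and $b$ is bounded when $M=1$. This proves property 2.

At $|\tau|=\langle\lambda\rangle^{-1/M}$ the bounds above give $\log|\chi|\le o(\langle\lambda\rangle)$. From there we apply Gronwall's inequality. We use $\|V\|\le|\lambda|/4+C|s|^{-M}$ for $|\lambda|\ge1$, and $\|\tilde V\|\le1/(4|\lambda|)+C|s|^{-M}$ for $|\lambda|\le1$. The integral of $|s|^{-M}$ and the change of gauge each contribute $o(\langle\lambda\rangle)$ to the logarithm. This proves property 3. ∎

The outer systems have meromorphic solutions. By property 2 they have no admissible point of order $M\ge2$. So the outer $p$ has either at most a simple pole or a pole of order less than $|m|$.

Moreover $m$ is even, because $e^{iv/2}$ is meromorphic. If $m\ne0$, the term $\varepsilon_j(w_j-w_j^{-1})/2i$ has a pole of order $|m|\ge2$, and it dominates the outer $p$. We conclude:

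*Every point is admissible for both $V_1$ and $V_2$. A zero or pole of $w_j$ has order $M\ge2$ for $V_j$.*

We denote the solutions of Lemma 1 for these two systems by $\chi_j=e^{\Lambda_j}z^{(j)}$, $j=1,2$.

### 4.2. The transfer matrix along a characteristic

For real $t$, let $G(t,\lambda)$ be the transfer matrix of $v$ along the characteristic from $(0,t)$ to $(d,t-d)$. Along this line $dy/dx=-\frac i{2\lambda}\Sigma y$. Hence $G$ is entire in $1/\lambda$, with $G(t,\infty)=I$. Path independence gives

$$
G_t=V_2G-GV_1. \tag{18}
$$

For $\lambda=i\eta$, the substitution $y=D\tilde y$ turns the coefficient along the characteristic into $-\sigma_1/(2\eta)+iq\sigma_3/2$, with $q\in L^2$. The estimate used for (9) then shows that, for real $t$ and small $|\eta|$,

$$
\|G(t,i\eta)\|\ge\tfrac12e^{d/(2|\eta|)}. \tag{19}
$$

The linear equation (18) continues $G$ along every path in the complex $t$ plane that avoids the discrete set of singular points. The Laurent coefficients of $G$ in $\lambda$ are analytic in $t$, and those of positive powers vanish for real $t$. So every branch has the form

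$$
G=I+\sum_{j\ge1}G_j(t)\lambda^{-j},
$$

convergent for all $\lambda\ne0$. Every branch also satisfies $G(-\lambda)=\sigma_3G(\lambda)\sigma_3$.

With $G_0=I$ and $G_{-1}=0$, equation (18) reads

$$
G_j'=\tfrac i4\big([\sigma_1,G_{j+1}]+p_2\sigma_3G_j-p_1G_j\sigma_3+\Sigma_2G_{j-1}-G_{j-1}\Sigma_1\big). \tag{20}
$$

This determines the part of $G_{j+1}$ that anticommutes with $\sigma_1$ from $G_j$ and $G_{j-1}$. The next equation then gives the derivative of the commuting part. By induction, near any $t_0$ each $G_j$ is a polynomial in $\log\tau$ with meromorphic coefficients. In particular, *each $G_j$ grows at most like a power of $1/|\tau|$ on a ray.*

**Lemma 2.** *There is no point $t_0$ with a non-vertical ray on which every branch of $G$ maps $\chi_1$ to a multiple of $\chi_2$ for all $\lambda$.*

*Proof.* Suppose there is one. Choose a point $t_1$ of the ray with $r=|t_1-t_0|<d$ small, such that the vertical segment from $t_1$ to $t_*=\operatorname{Re}t_1$ avoids the singular points. Use the branch of $G$ obtained from $t_*$ along this segment, and continue $\chi_1,\chi_2$ along it. Then

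$$
G\chi_1=\gamma(\lambda)\chi_2,
$$

where $\gamma$ is holomorphic and has no zeros for $\lambda\ne0$. By the symmetry $\lambda\to-\lambda$, the function $\gamma$ is even or odd.

First we show that $\gamma$ is a monomial. It is a quotient of two holomorphic functions bounded by $e^{C\langle\lambda\rangle}$. By Jensen's formula, the circular means of $\big|\log|\gamma|\big|$ are $O(\langle\lambda\rangle)$. Hence

$$
\gamma=\gamma_0\lambda^n\exp(\gamma_1\lambda+\gamma_{-1}/\lambda).
$$

Parity forces $\gamma_1=\gamma_{-1}=0$.

Now let $\lambda=i\eta$ with $\eta\to\pm0$. On the vertical segment $dt=i\,ds$, and by (8)

$$
i\tilde V_j=\frac{i}{4\eta}\sigma_1+O(1).
$$

The large term is anti-Hermitian, so the transfer along the segment is bounded uniformly in $\eta$. Property 3 therefore gives

$$
|\chi_j(t_*,i\eta)|\le e^{(r/4+o(1))/|\eta|}.
$$

At the real point $t_*$ we also have $G\chi_1^\sharp=\overline{\gamma(\bar\lambda)}\,\chi_2^\sharp$. Put $W(\lambda)=\det(\chi_1,\chi_1^\sharp)$, evaluated at $t_*$. Then

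$$
W\,G=\big(\gamma\chi_2,\ \overline{\gamma(\bar\lambda)}\,\chi_2^\sharp\big)\operatorname{adj}(\chi_1,\chi_1^\sharp).
$$

Comparison with (19) gives

$$
|W(i\eta)|\le e^{-(d-r-o(1))/(2|\eta|)}\qquad(\eta\to\pm0).
$$

So $F(\zeta)=W(1/\zeta)$ has exponential type in $|\zeta|\ge1$ and decays exponentially along both imaginary half-axes. By Carleman's formula [16, §3.7], a nonzero function of exponential type in $\{\operatorname{Re}\zeta\ge0,\ |\zeta|\ge1\}$ has

$$
\int_1^\rho(s^{-2}-\rho^{-2})\log|F(is)F(-is)|\,ds
$$

bounded below as $\rho\to\infty$. Here this integral tends to $-\infty$, so $W\equiv0$. But $W=|\chi_1|^2>0$ for real $\lambda$, a contradiction. ∎

### 4.3. The field at each impurity is constant

Suppose $w_1$ has a zero or a pole at $t_0$. Choose a non-vertical ray allowed by Lemma 1 for both systems, and any branch of $G$.

By (18) and property 2, the functions $e^{\Lambda_1+\Lambda_2}G(\tau,\cdot)$ are locally bounded in $\lambda\ne0$, uniformly as $\tau\to0$. Each of their Laurent coefficients tends to zero. Indeed, $G_j$ has at most power growth, $e^{\Lambda_2}$ is bounded, and $e^{\Lambda_1}$ decays faster than any power. By Montel's theorem the functions themselves tend to zero. Therefore

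$$
\det(G\chi_1,\chi_2)=e^{\Lambda_1+\Lambda_2}\det\big(Gz^{(1)},z^{(2)}\big)\to0 .
$$

The left side is a Wronskian of the second system, so it does not depend on $\tau$. It must vanish identically, which contradicts Lemma 2.

Thus $e^{iv(0,t)/2}$ is an entire function of finite order without zeros. By Hadamard's theorem $v(0,t)$ is a polynomial. It is bounded for real $t$, so it is constant. By reflection, $v(d,t)$ is constant as well.

### 4.4. Constant values at the impurities force a static solution

Now $w$ is constant on both lines. Choose $\lambda^2=-1/w$, so that $c=0$. For an outer system we then have $U_{22}=\exp(-\int_0^ta\,ds)$. By Proposition 1, the poles of $a$ are simple and have integer residues. If $a$ has no poles it is a polynomial, and then it is constant by the uniform $L^2$ bound on $p$.

**The case $\sin v(0,t)\ne0$.** Suppose that on $x=-0$ the function $a$ has a pole,

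$$
a=\ell/\tau+a_0+\dots,\qquad \ell\in\mathbb Z\setminus\{0\}.
$$

For $b\ne0$ the first component of a solution satisfies

$$
y''=(a'+a^2+bc)y,\qquad a'+a^2=\ell(\ell-1)\tau^{-2}+2\ell a_0\tau^{-1}+\dots
$$

Put $\mu=\max(\ell-1,-\ell)$ and substitute $y=\sum_{n\ge0}y_n\tau^{n-\mu}$ with $y_0=1$. This gives

$$
n(n-2\mu-1)y_n=2\ell a_0y_{n-1}+(bc+\mathrm{const})y_{n-2}+\dots
$$

Logarithms are absent exactly when the right side vanishes at $n=2\mu+1$. That side is a polynomial in $bc$. Its coefficient of $(bc)^\mu$ is $\ell a_0$ times a nonempty sum of terms of one sign, because $n(n-2\mu-1)<0$ for $0<n\le2\mu$. This is a case of the criterion of Duistermaat and Grünbaum [17].

The outer system has no logarithms, so it has $a_0=0$. By (3), the system $V_1$ then has $a_0=-\frac i4\varepsilon_1\sin v(0,t)\ne0$. For all but finitely many $\lambda$, its monodromy at $t_0$ is therefore a nontrivial Jordan block.

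We claim that $G$ is single-valued near $t_0$. Let $\hat G$ be the continuation of a branch once around $t_0$, and let $Z$ be the traceless part of $G^{-1}\hat G$. Then $Z_t=[V_1,Z]$, and $Z$ is a series in $1/\lambda$.

Suppose $Z\ne0$. Its leading term must be $\zeta\lambda^{-j}\sigma_1$ with $\zeta\ne0$. Since $\det Z$ does not depend on $t$, the coefficient $\zeta$ is constant, and $\det Z\not\equiv0$.

The continuation $\hat Z$ around $t_0$ has the same leading term and the same determinant. If $\hat Z-Z$ were nonzero, it would begin with $\zeta'\lambda^{-j'}\sigma_1$ for some $j'>j$. The two determinants would then differ at order $\lambda^{-j-j'}$. So $Z$ is single-valued and commutes with the monodromy. A traceless matrix commuting with a nontrivial Jordan block is nilpotent, which contradicts $\det Z\not\equiv0$.

Hence $G^{-1}\hat G$ is scalar. It has determinant 1 and equals $I$ at $\lambda=\infty$, so $\hat G=G$, as claimed.

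It follows that the monodromies of $V_1$ and $V_2$ are conjugate. For all but finitely many $\lambda$, each system has exactly one line of single-valued solutions. These lines are spanned by $\chi_1$ and $\chi_2$, because the residues are integers and (17) can be solved in a whole disc. So $G\chi_1$ is a multiple of $\chi_2$, for all $\lambda$ by continuity. This contradicts Lemma 2.

Therefore $a$ has no poles, and both $v$ and $v_x$ are constant on $x=-0$. By uniqueness for the evolution in $x$, the solution $v$ is static. The case $\sin v(d,t)\ne0$ follows by reflection.

**The case $\sin v(0,t)=\sin v(d,t)=0$.** There are no jumps in (3), so $v$ solves the SGE on the whole line. Uniqueness in $x$ gives

$$
v(x,t)+v(-x,t)=2v(0,t),\qquad v(d+x,t)+v(d-x,t)=2v(d,t).
$$

So $v_t$ is $2d$-periodic in $x$. It is also square integrable, and hence zero. This proves Proposition 2. ∎

## 5. Convergence to a static state

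### 5.1. Static solutions and uniform convergence

A static solution of finite energy satisfies $S'^2=4\sin^2(S/2)$ outside $[0,d]$. After adding $2\pi$ if necessary, it has

$$
S(0)=\theta,\qquad S'(-0)=2\sin(\theta/2).
$$

These data determine $S$. The parameter $\theta$ must be a zero of the real-analytic, $4\pi$-periodic function

$$
H(\theta)=S'(d+0)^2-4\sin^2(S(d)/2).
$$

It suffices to show $H\not\equiv0$. Up to reflection there are two cases.

- Let $\varepsilon_2>0$ and take $\theta=\pi$. Then $S=4\arctan e^x$ on $[0,d]$ and $\sin S(d)<0$. By (3), $S'(d+0)>S'(d-0)=2\sin(S(d)/2)>0$, so $H(\pi)>0$.
- Let $\varepsilon_1,\varepsilon_2<0$ and take $\theta>0$ small. To first order, $S=\theta(e^x+|\varepsilon_1|\sinh x)$ on $[0,d]$, and $S'(d+0)>S(d)>0$. So $H(\theta)>0$.

Thus there are finitely many static solutions modulo $2\pi$.

The set of limit points of $u(\cdot,t)$ as $t\to+\infty$, in the topology of locally uniform convergence, is compact and connected. By Proposition 2 it lies in the discrete set of static solutions. So it is a single point $S$.

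### 5.2. Convergence in local energy

On the line $x=d+0$ put

$$
I_{s,t}=\int_s^t\big[p^2-2(1-\cos u)\big]dr .
$$

This is bounded uniformly in $s,t$, by the conservation law

$$
\partial_t\big[p^2+2(1-\cos u)\big]=\partial_x\big[p^2-2(1-\cos u)\big]\qquad(x>d).
$$

Write $\Phi_{s,t}e_-=\phi e_-+\beta e_+$. For $\lambda=i\eta$ with $\eta\to\infty$,

$$
\phi_t=\tfrac i4p\beta+\frac{1-\cos u}{4\eta}\phi+O(\beta/\eta),\qquad\beta_t=-\tfrac\eta2\beta+\tfrac i4p\phi+O(1/\eta).
$$

Hence $\eta\beta\to ip/2$ in $L^2(s,t)$, and

$$
\phi(i\eta)=1-\frac{I_{s,t}}{8\eta}+o(1/\eta). \tag{21}
$$

By (12) there is a constant $C_0$, independent of $s\le t$, such that the superharmonic function $C_0\eta/|\lambda|^2-\log|\phi|$ is nonnegative for $\eta\ge4$. It dominates the Poisson integral of its values on any line $\eta=\eta_1\ge4$. Letting $\lambda\to i\infty$ and using (21), we get

$$
\frac1\pi\int_{\eta=\eta_1}\Big(\frac{C_0\eta}{|\lambda|^2}-\log|\phi|\Big)d\xi\le C_0+\frac{I_{s,t}}8. \tag{22}
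$$

Take any sequence $t_n\to\infty$. Pass to a subsequence for which Section 3.3 applies and $I_{0,t_n}$ converges. The limit solution is $S$.

Since $S'(d+0)^2=2(1-\cos S(d))$, the constant matrix $V$ of $S$ has eigenvalues $\pm i\nu/2$. By (14), $\Pi(\Phi^S_{0,s})^{-1}$ stays bounded as $s\to+\infty$. So in $\mathcal O_\infty$ the projector $\Pi$ annihilates the eigenvector for $+i\nu/2$, which tends to $e_+$ as $\lambda\to\infty$. Together with (14) and (15), this gives

$$
\lim_n\lim_m\Phi_{t_n+1,\,t_m}=\Pi,\qquad e_-^T\Pi e_-=1+O(\lambda^{-2}).
$$

Apply Fatou's lemma to (22) with $s=t_n+1$ and $t=t_m$. For the limit function the left side is $C_0+O(1/\eta_1)$. Letting $\eta_1\to\infty$ gives

$$
\liminf_n\lim_m I_{t_n+1,\,t_m}\ge0 .
$$

Since $I_{t_n,t_m}\to0$, we obtain $\limsup_n I_{t_n,t_n+1}\le0$. In other words,

$$
\limsup_n\int_{t_n}^{t_n+1}p^2\,dt\le S'(d+0)^2 .
$$

So the weak convergence $p(d+0,t_n+\cdot)\to S'(d+0)$ is strong in $L^2(0,1)$.

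The sequence was arbitrary. Formula (6) and the locally uniform convergence of $u$ now give $p(\cdot,t)\to S'$ in $L^2_{\rm loc}$. By reflection, $q(\cdot,t)\to-S'$. This is (5). Time reversal gives the statement for $t\to-\infty$, and the Theorem is proved. ∎

*Proof of the Corollary.* An almost periodic function of $t$ that has a limit is constant, which gives part 1.

In part 2, the condition $\varepsilon(1+e^{-d})<2$ means that $\kappa<1$ in (4). The quadratic part of the energy is then positive definite on $H^1\times L^2$. By energy conservation, small solutions stay uniformly small. The static solutions are isolated, so $S=0$. ∎

## 6. Conclusions

For the sine-Gordon equation with two point impurities, every finite-energy solution relaxes locally to a static state. This includes the kink-scattering solutions simulated in [1]. The result holds for attracting and repelling impurities, identical or not, at every distance. In particular, the radiation of the two impurities cannot be cancelled completely by a choice of $d$.

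The in-phase, antiphase and beating oscillations of [1] are therefore transients at every amplitude. This is compatible with their long observed lifetime, since the theorem gives no decay rate. The rate remains open, as does the case of three or more impurities.
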